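\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}_\eps}
\newcommand{\So}{\mathsf{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Arrhenius law for sorting and mixing in a cross-diffusion model with nonlocal interaction and size exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast two attracting species with size exclusion sort or mix when their diffusivity $\eps$ is small. In the cross-diffusion model of Berendsen, Burger and Pietschmann, clusters jam long before they minimize the energy, and their composition then evolves in the variable $s=\eps\log t$. For general kernels we show that at most times of order $e^{s/\eps}$ the Euler--Lagrange conditions hold wherever the pressure is below $s$. For Coulomb attraction, radial solutions and equal diffusivities we compute the limit evolution: a front moves inwards at an explicit rate, and the composition ahead of it is frozen. Without symmetry, and in every dimension $N\ge2$, we prove that the relaxation time to a mixed or engulfed ground state is $e^{(P_*+o(1))/\eps}$, where $P_*$ is the pressure at its centre.
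\end{abstract}

\section{Introduction}

Particles that attract each other at a distance and exclude each other at contact form densely packed clusters. For one species with small diffusivity, these clusters are selected by an entropy condition and coarsen through a slow motion of their boundaries (cf. \cite{BDS,DS,PD,PH}). With two species the interior of a cluster has to evolve as well, since the energy may favour mixing or sorting. For such systems there are results on existence (cf. e.g. \cite{BDPS,GJZ,J,ZJ}), on weak-strong stability (cf. \cite{BBEP,HB}) and on equilibration at fixed diffusivity (cf. e.g. \cite{CEMP,HB,MP}). To our knowledge, the time scale and the law of this inner evolution for small diffusivity were not known.

We consider the model of Berendsen, Burger and Pietschmann \cite{BBP}. Let $u=(u_1,u_2)=(r,b)$ be the red and blue densities, $\rho=r+b$, and $u_0=1-\rho$ the density of vacancies. The system reads
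\begin{equation}\label{eq:pde}
\partial_tu_i=D_i\nabla\cdot\big(\eps(u_0\nabla u_i-u_i\nabla u_0)+u_0u_i\nabla\phi_i\big),\qquad i=1,2,
\end{equation}
with no-flux conditions on $\partial\Omega$. Here $D_1=1$, $D_2=D>0$ and
\[
\phi_i=\phi_i[u]=V-K*(Au)_i,\qquad A=\begin{pmatrix}a_1&1\\1&a_2\end{pmatrix},
\]
where $u$ is extended by zero. The self-attractions $a_i>0$ are the numbers $-c_{ii}$ of \cite{BBP}. The potentials $\phi_i$ are the derivatives of the energy
\[
E^0(u)=\int_\Omega V\rho-\tfrac12\,u\cdot K*(Au)\;dx
\]
on the set
\[
\A=\Big\{u:\ r,b\ge0,\ \rho\le1,\ \int_\Omega u_i\,dx=m_i\Big\},\qquad m_i>0,\quad m:=m_1+m_2<|\Omega|.
\]
For the Coulomb kernel, Cicalese, De Luca, Novaga and Ponsiglione \cite{CDNP} described the ground states. If both $a_i$ are below one, the ground state is a ball with a mixed core. If exactly one of them is, one species engulfs the other.

The system \eqref{eq:pde} was proposed as the dynamics that leads to such minimizers. The last section of \cite{BBP} asks how it does so as $\eps\to0$. The authors regard an entropy condition for the system as out of reach, suggest the Euler--Lagrange conditions of $E^0$ as a stability criterion in its place, and leave open the slow dynamics, in particular that of the mixed phase. We address these questions for the interior of a cluster.

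\subsection{Connection to vacancy diffusion}

Particles move only by jumping into vacancies, and the attraction expels vacancies from a cluster. Adding the two equations for $D=1$ gives
\begin{equation}\label{eq:vac}
\partial_tu_0=\eps\Delta u_0-\nabla\cdot(u_0v),\qquad v:=r\nabla\phi_1+b\nabla\phi_2 .
\end{equation}
One therefore expects $u_0\approx e^{-P/\eps}$, where the pressure $P$ solves $\nabla P=-v$ in the cluster and vanishes on its boundary. Material under pressure $P$ should then need the time $e^{P/\eps}$ to rearrange. This heuristic is familiar from the theory of Freidlin and Wentzell \cite{FW} and from logarithmically slow compaction in lattice gases \cite{LAS}.

Three features obstruct a direct use of it. The field $v$ depends on the unknown composition, which has no regularity uniformly in $\eps$. It is in general not a gradient. Finally, rearrangement releases energy and changes the pressure. We overcome this by a compactness argument for truncated logarithms of the densities, which applies at times of small dissipation. The selection of such times follows the energy approach to slow motion of Bronsard and Kohn \cite{BK}.

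\subsection{Organization of the paper}

In Section \ref{sec:meta} we treat general kernels and arbitrary data. We show that on the time scale $e^{s/\eps}$ the Euler--Lagrange conditions hold where $P<s$ (Theorem \ref{thm:melt}). The remaining sections concern the Coulomb kernel with $\min\{a_1,a_2\}<1$. In Section \ref{sec:radial} we find the complete limit evolution of radial solutions for $D=1$ (Theorem \ref{thm:front}). It shows that no condition at all is imposed on the composition where $P>s$.

In Section \ref{sec:general} we drop the symmetry and add a confining potential (Theorem \ref{thm:arr}). For every $D$, all solutions reach the ground state in exponential time, and those starting near it do so by the time
\[
\exp\big((P_*+o(1))/\eps\big),\qquad P_*=\text{central pressure of the ground state}.
\]
This exponent is sharp: for every $D$ in the mixed regime, and for $D=1$ in the engulfed regime. Section \ref{sec:outlook} lists what remains open.

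\section{Metastable States of the Energy Functional}\label{sec:meta}

Let $\Omega\subset\R^N$ be bounded, open and convex. We assume
\begin{itemize}
\item[\textbf{(K1)}] $K\in W^{1,1}_{loc}(\R^N)$ is even;
\item[\textbf{(V1)}] $V\in C^1(\overline\Omega)$.
\end{itemize}
We equip $\A$ with the norm $\|\cdot\|$ of $H^1(\Omega)^*$, which induces the weak-$*$ topology of $L^\infty$. Convergence of states is always meant in this sense. Then $\A$ is compact, and $E^0:\A\to\R$ and $\phi_i:\A\to C^1(\overline\Omega)$ are continuous. We set $\Lambda=\max_{u\in\A,\,i}\|\nabla\phi_i[u]\|_\infty$. Constants $c,C>0$ never depend on $\eps$ or on time.

\subsection{Weak solutions}

For $u\in\A$ with $\sqrt{u_0},\sqrt{u_0u_i}\in H^1(\Omega)$ put
\[
\zeta_i=2\eps\big(\nabla\sqrt{u_0u_i}-2\sqrt{u_i}\,\nabla\sqrt{u_0}\big)+\sqrt{u_0u_i}\,\nabla\phi_i,\qquad
\DD(u)=\int_\Omega|\zeta|^2dx,
\]
where $|\zeta|^2=|\zeta_1|^2+|\zeta_2|^2$. For other $u$ let $\DD(u)=\infty$. Where $u_0u_i>0$ we have $\zeta_i=\sqrt{u_0u_i}\,\nabla(\eps\log(u_i/u_0)+\phi_i)$. Since $u_0+\rho=1$,
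\begin{equation}\label{eq:key}
\eps\nabla u_0=u_0v-\sum_i\sqrt{u_0u_i}\,\zeta_i,\qquad\text{hence}\qquad|\eps\nabla u_0-u_0v|\le\sqrt{u_0\rho}\,|\zeta|.
\end{equation}

\begin{definition}[Weak solution]
A continuous curve $u:[0,\infty)\to\A$ is a weak solution if $\partial_tu_i=D_i\nabla\cdot(\sqrt{u_0u_i}\,\zeta_i)$ holds weakly with no-flux conditions and, for all $0\le t_1\le t_2$,
\begin{equation}\label{eq:energy}
E^0(u(t_2))+\min\{1,D\}\int_{t_1}^{t_2}\DD(u)\,dt\le E^0(u(t_1))+\eps|\Omega|\log3 .
\end{equation}
\end{definition}

The last term bounds the variation of the entropy $\eps\int\sum_{i=0}^2u_i\log u_i$. Note that $\int_0^\infty\DD\,dt\le C$ for all solutions with $\eps\le1$.

\begin{rem}[Existence]
The construction in \cite[Theorem 4.1]{BBP} yields solutions of this kind. The regularity is contained in the entropy estimate obtained there. Testing the time-discrete scheme with the entropy variables gives
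\[
\Big[\int_\Omega V\rho\Big]_{t_1}^{t_2}+\sum_iD_i\int_{t_1}^{t_2}\!\!\int_\Omega\zeta_i\cdot\big(\zeta_i-\sqrt{u_0u_i}\,\nabla(\phi_i-V)\big)\le\eps|\Omega|\log3 .
\]
This passes to the limit, because $\zeta_i$ converges weakly while $\sqrt{u_0u_i}$ and $\nabla\phi_i$ converge strongly. Testing the limit equation with $\phi_i-V$ identifies the second part of the integral with the increment of the interaction energy, and \eqref{eq:energy} follows. In a radial setting the scheme can be run on radial functions. Our results hold for every weak solution, so uniqueness is not needed.
\end{rem}

\subsection{Equilibria on exponential time scales}

In the next definition $P$ and $Q_i$ are the exponential rates of $u_0$ and of the mobility $u_0u_i$, truncated at the level $s$.

\begin{definition}[$s$-equilibrium]
Let $s>0$. A state $u\in\A$ is an $s$-equilibrium if there are $3\Lambda$-Lipschitz functions $0\le P\le Q_i\le s$ on $\overline\Omega$, $i=1,2$, such that
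\begin{itemize}
\item[\textbf{(E1)}] $\min\{P,Q_1-P,Q_2-P\}=0$;
\item[\textbf{(E2)}] $u_0=0$ a.e.\ on $\{P>0\}$, and $u_i=0$ a.e.\ on $\{Q_i>P\}$;
\item[\textbf{(E3)}] $\mu_i:=2P-Q_i+\phi_i$ is locally constant on $\{Q_i<s\}$.
\end{itemize}
We call it radial if $u$, $P$ and $Q_i$ are radial, and we write $\mathcal E_s$ for the set of $s$-equilibria.
\end{definition}

These conditions are preserved when $u$ converges in $\A$ and $P,Q_i$ converge uniformly. They say nothing about the composition on $\{P=s\}$. Near a point $x$ with $P(x)<s$ they give
\begin{equation}\label{eq:EL}
P=\max\{0,p_1,p_2\},\qquad u_0=0\text{ on }\{P>0\},\qquad u_i=0\text{ on }\{P>p_i\},
\end{equation}
where $p_i=\lambda_i-\phi_i$ with constants $\lambda_i\in[-\infty,\infty)$. Indeed, if $Q_i(x)<s$ take $\lambda_i=\mu_i(x)$, so that $P-p_i=Q_i-P$ near $x$. Otherwise take $\lambda_i=-\infty$. It follows from \eqref{eq:EL} that
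\begin{equation}\label{eq:hydro}
\nabla P=-v\quad\text{a.e.\ on }\{P<s\}.
\end{equation}

We call $u$ a \emph{critical point} if \eqref{eq:EL} holds on all of $\overline\Omega$ with two real constants $\lambda_i$. A critical point is an $s$-equilibrium for large $s$, with $Q_i=2P-p_i$. Every minimizer $u$ of $E^0$ is a critical point. Indeed, it minimizes $\tilde u\mapsto\int\sum_i\phi_i[u]\tilde u_i$ on $\A$, and this linear problem has Lagrange multipliers because $(m_1,m_2)$ is interior to the set of attainable masses.

Conversely, in an $s$-equilibrium $P$ vanishes somewhere, and each $Q_i$ equals $P$ somewhere, by (E2). Hence $Q_i\le6\Lambda\operatorname{diam}\Omega$, and
\begin{equation}\label{eq:S}
\text{for }s>6\Lambda\operatorname{diam}\Omega\text{ every $s$-equilibrium is a critical point.}
\end{equation}

\subsection{Convergence as $\eps\to0$}

\begin{prop}[Compactness]\label{prop:comp}
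Let $u^\eps\in\A$ satisfy $e^{s/\eps}\DD(u^\eps)\to0$. Then a subsequence converges to an $s$-equilibrium, and $\min\{s,-\eps\log u_0^\eps\}\to P$ a.e. The limit is radial if the $u^\eps$ and the data are.
\end{prop}

\begin{proof}
Define the $H^1$-functions
\[
P^\eps=\min\{s,-\eps\log u_0^\eps\},\qquad Q_i^\eps=\min\{s,-\eps\log(u_0^\eps u_i^\eps)\},
\]
and let $g_\eps=e^{s/(2\eps)}|\zeta^\eps|$, which tends to zero in $L^2$. By \eqref{eq:key} and the definition of $\zeta_i$,
\[
|\nabla P^\eps+v^\eps|\le g_\eps\ \text{ on }\{P^\eps<s\},\qquad
|\nabla(2P^\eps-Q_i^\eps+\phi_i^\eps)|\le g_\eps\ \text{ on }\{Q_i^\eps<s\}.
\]
Thus $|\nabla P^\eps|,|\nabla Q_i^\eps|\le3\Lambda+3g_\eps$ in $\Omega$. Along a subsequence $u^\eps\to u$, and $P^\eps,Q_i^\eps$ converge weakly in $H^1$ and a.e.\ to $3\Lambda$-Lipschitz functions with $0\le P\le Q_i\le s$.

At each point one of $u_0^\eps,u_1^\eps,u_2^\eps$ is at least $1/3$. So the minimum in (E1) is at most $\eps\log3$ before the limit, and (E1) follows. We have $u_0^\eps\le e^{-P^\eps/\eps}$, and $u_i^\eps\le e^{-(Q_i^\eps-P^\eps)/\eps}$ on $\{P^\eps<s\}$, which gives (E2). Finally, the measure of $\{Q_i<s\}\cap\{Q_i^\eps=s\}$ tends to zero. Hence $\nabla(2P^\eps-Q_i^\eps+\phi_i^\eps)\to0$ in $L^2(\{Q_i<s\})$, which proves (E3).
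\end{proof}

\begin{thm}[Equilibration below the pressure $s$]\label{thm:melt}
Let $u^\eps$ be weak solutions with arbitrary initial data, and let $T_\eps e^{-s/\eps}\to\infty$. Then
\[
\frac1{T_\eps}\int_0^{T_\eps}\operatorname{dist}(u^\eps(t),\mathcal E_s)\,dt\to0 .
\]
Moreover, there are times $t_\eps\le T_\eps$ such that a subsequence of $u^\eps(t_\eps)$ converges to an $s$-equilibrium, which is radial if the solutions and the data are.
\end{thm}

\begin{proof}
Let $\beta_\eps=(T_\eps e^{-s/\eps})^{-1/2}$. By \eqref{eq:energy}, the times with $e^{s/\eps}\DD>\beta_\eps$ have measure at most $C\beta_\eps T_\eps$. Proposition \ref{prop:comp} applies along any choice of the other times.
\end{proof}

\section{Transient Model with Radial Symmetry}\label{sec:radial}

From now on we assume
\begin{itemize}
\item[\textbf{(K2)}] $K$ is the Coulomb kernel, $-\Delta K=\delta_0$, and $a_2<1$;
\item[\textbf{(V2)}] $\Omega=B_L$ is a centred ball, and $V$ is radial and nondecreasing in $|x|$.
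\end{itemize}
Up to exchanging the species, the condition on $a_2$ means $\min\{a_1,a_2\}<1$. For $N=1$, radial means even.

We write radial functions in the volume coordinate $y=|B_{|x|}|$. Let $\kappa(y)=c_Ny^{2-2/N}$ be the squared area of the corresponding sphere. Put $M_i(y)=\int_0^yu_i$ for $i=0,1,2$, and $M=(M_1,M_2)$. Then
\begin{equation}\label{eq:force}
\partial_y\phi_i=\partial_yV+\frac{(AM)_i}{\kappa}\ge a\,\frac{y-M_0}{\kappa},\qquad a:=\min\{a_1,a_2\}.
\end{equation}

\subsection{Structure of radial equilibria}

Let $|B_R|=m$. We call a radial state \emph{jammed} if $\rho=1_{B_R}$. Such a state is determined by $M_1$, and its pressure is
\[
P_u(y)=\int_y^m\big(r\,\partial_z\phi_1+b\,\partial_z\phi_2\big)\,dz\quad(y\le m),\qquad P_u=0\text{ outside }B_R .
\]
It is strictly decreasing on $[0,m]$ and continuous in $(u,y)$. Put $H=\frac12M\cdot AM$. Integration by parts gives, for jammed $u$,
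\begin{align}
E^0(u)&=\text{const}-\int_0^m\frac H\kappa\,dz,\label{eq:EH}\\
P_u(y)&=V(m)-V(y)+\frac{H(m)}{\kappa(m)}-\frac{H(y)}{\kappa(y)}+\int_y^m\frac{\kappa'}{\kappa^2}H\,dz .\label{eq:PH}
\end{align}
Regard $H(z)$ as a function of $M_1\in[0,z]$, with $M_2=z-M_1$. Its derivative is
\[
G=(a_1-1)M_1+(1-a_2)M_2=\kappa\,\partial_z(\phi_1-\phi_2).
\]
So $H$ increases strictly for $M_1\le\theta z$ and decreases strictly for $M_1\ge\theta z$, where
\[
\theta=\frac{1-a_2}{2-a_1-a_2}\ \text{ if }a_1<1,\qquad\theta=1\ \text{ if }a_1\ge1 .
\]

Let $u$ be jammed and $y\in[0,m]$. Any jammed state that agrees with $u$ on $[0,y]$ has its red mass function, for $z\in[y,m]$, between
\[
M^-(z)=\max\{M_1(y),\,m_1-m+z\}\quad\text{and}\quad M^+(z)=\min\{M_1(y)+z-y,\,m_1\}.
\]

\begin{definition}[Sorted state]
$\So_yu$ is the jammed state that agrees with $u$ on $[0,y]$ and whose red mass function on $[y,m]$ is the median of $M^-(z)$, $\theta z$ and $M^+(z)$. We set
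\[
u^*=\So_0u,\qquad P_*=P_{u^*}(0).
\]
\end{definition}

The map $(u,y)\mapsto\So_yu$ is continuous, and $u^*$ does not depend on $u$. If $a_1<1$, then $u^*$ has a mixed core with $r=\theta$, surrounded by a possibly empty shell of the species in excess. If $a_1\ge1$, it is a red ball in a blue shell. These are the configurations found in \cite{CDNP}.

\begin{lemma}\label{lem:sort}
Among the jammed states that agree with $u$ on $[0,y]$, the state $\So_yu$ is the unique minimizer of $E^0$, and it maximizes the pressure at $y$. The function
\[
\Pi_u(y):=P_{\So_yu}(y)
\]
is continuous and strictly decreasing on $[0,m]$, with $\Pi_u(0)=P_*$ and $\Pi_u(m)=0$.
\end{lemma}

\begin{proof}
The median is the unique pointwise maximizer of $H$ on $[M^-,M^+]$. The first claim thus follows from \eqref{eq:EH}, \eqref{eq:PH} and $\kappa'\ge0$. For $y<y'$ it gives $\Pi_u(y)\ge P_{\So_{y'}u}(y)>\Pi_u(y')$.
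\end{proof}

\begin{lemma}\label{lem:radeq}
A radial $s$-equilibrium $u$ is jammed, and $P=\min\{s,P_u\}$. Moreover, $u=\So_yu$ whenever $P_u(y)\le s$.
\end{lemma}

\begin{proof}
By \eqref{eq:hydro} and \eqref{eq:force}, $P$ is nonincreasing, and $u=0$ a.e.\ on $\{P=0\}$. With (E2) we conclude that $\{P>0\}=B_R$, that $u$ is jammed, and that $P=\min\{s,P_u\}$.

Let $P_u(y)\le s$. Then \eqref{eq:EL} holds locally on $(y,m)$, with $P>0$. On an interval where $G>0$, the function $r$ is therefore nonincreasing with values in $\{0,1\}$. Where $G<0$ it is nondecreasing with values in $\{0,1\}$.

Let $z\in(y,m)$ and $G(z)>0$. The state is red just to the left of $z$, or blue just to the right of $z$. In the first case $G$ stays positive as we move to the left through red: for $a_1\le1$ because $G'=a_1-1\le0$, and for $a_1>1$ because $G$ is always positive. So the state is red on $(y,z)$. In the second case $G'=1-a_2>0$ on blue, so the state is blue on $(z,m)$. In both cases $M_1(z)=M^+(z)$, and $M_1(z)\le\theta z$.

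The case $G(z)<0$ occurs only for $a_1<1$. Exchanging the colours gives $M_1(z)=M^-(z)\ge\theta z$. If $G(z)=0$, then $M_1(z)=\theta z$. Thus $M_1(z)$ is always the median.
\end{proof}

\subsection{The sorting front}

\begin{thm}[Evolution in logarithmic time]\label{thm:front}
Let $N\ge1$ and $D=1$. Let $u^\eps$ be radial weak solutions with $u^\eps(0)\to\bar u$, where $\bar u$ is any jammed state. Define the front $y(s)$ by
\[
\Pi_{\bar u}(y(s))=s\quad\text{for }0\le s\le P_*,\qquad y(s)=0\quad\text{for }s>P_* .
\]
If $\eps\log(1+t_\eps)\to s\in[0,\infty]$, then
\[
u^\eps(t_\eps)\to\So_{y(s)}\bar u .
\]
\end{thm}

In particular, every jammed state persists on all subexponential time scales, whatever its red--blue interfaces are. The state $u^*$ is reached at $s=P_*$, and not earlier unless $\bar u=u^*$ near the origin. The proof needs two lemmas, in which the assumptions of the theorem are in force.

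\begin{lemma}\label{lem:jam}
We have $\nu_\eps:=\sup_{t\ge0}M_0^\eps(m,t)\to0$. Hence every limit of states $u^\eps(t_\eps)$ is jammed.
\end{lemma}

\begin{proof}
We omit the index $\eps$. By \eqref{eq:vac} and \eqref{eq:force},
\begin{equation}\label{eq:M0}
\partial_tM_0\le\eps\kappa\,\partial_y^2M_0-a(y-M_0)_+\,\partial_yM_0\,(1-\partial_yM_0).
\end{equation}
Both $\partial_tM_0$ and $\partial_y^2M_0$ are locally square integrable for $y>0$. Fix a small $\eta>0$. Choose a smooth convex $W$ with $W(0)=\eta|\Omega|$, $W'=\eta$ on $[0,m-\eta]$ and $W'=1-\eta$ on $[m,|\Omega|]$. Then $W>(y-m)_+$ and $W(m)\le C\eta$. On the support of $W''$ we have $y-W\ge m/2$, so $W$ is a supersolution of \eqref{eq:M0} for small $\eps$.

The function $w=(M_0-W)_+$ vanishes near $y=0$, at $y=|\Omega|$ and, for small $\eps$, at $t=0$. The nonlinearity in \eqref{eq:M0} is Lipschitz continuous. Testing the difference of the two inequalities with $w/\kappa$ and using Gronwall's lemma gives $w=0$. Thus $\limsup\nu_\eps\le C\eta$.
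\end{proof}

The next lemma is the main step. It says that the core cannot move before the shell around it has been sorted, at a pressure compatible with the elapsed time.

\begin{lemma}\label{lem:dich}
Let $0<\eta<y<m$ and $s>0$. Let $\tau_\eps$ be the first time at which $\max_{[0,y]}|M_1^\eps-\bar M_1|\ge\eta$. Suppose that $\tau_\eps\le e^{s/\eps}$ along a sequence. Then there are times $t_\eps\le\tau_\eps$ such that a subsequence of $u^\eps(t_\eps)$ converges to a jammed state $u$ with
\[
\max_{[0,y]}|M_1-\bar M_1|\le\eta,\qquad u=\So_{y'}u,\qquad P_u(y')\le s
\]
for some $y'\in[y,y+\eta]$.
\end{lemma}

\begin{proof}
Let $4\delta=\min\{\eta,m-y\}$. Constants may depend on $\eta$ and $y$.

\textbf{First step: Motion requires vacancies.} The function $M_1^\eps(\tau_\eps)-\bar M_1$ is $1$-Lipschitz and vanishes at $0$. So its $L^1$-norm on $[\eta/2,y]$ is at least $\eta^2/4$. Moreover $M_1^\eps(0)\to\bar M_1$ uniformly, and $|\partial_tM_1|\le C\sqrt{u_0\rho}\,|\zeta|$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give
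\[
\int_0^{\tau_\eps}\!\!\int_{\eta/2}^yu_0\rho\;dz\,dt\ge c .
\]
Choose a smooth $\chi\ge0$ that vanishes near $0$ and beyond $y+\delta$, is nondecreasing on $[0,y]$, and equals one on $[\eta/2,y]$. Testing \eqref{eq:M0} with $\chi/\kappa$ bounds the last integral by $C\nu_\eps+C\eps\int_0^{\tau_\eps}\int_y^{y+\delta}u_0$. Since $\nu_\eps\to0$ and $\int_0^{\tau_\eps}(\DD+e^{-s/\eps})\,dt\le C$, there is a time $t_\eps\le\tau_\eps$ at which
\begin{equation}\label{eq:time}
\eps\int_y^{y+\delta}u_0\,dz\ge c\beta_\eps,\qquad\beta_\eps:=\DD(u^\eps(t_\eps))+e^{-s/\eps}.
\end{equation}
In particular $\beta_\eps\le C\eps\nu_\eps=o(\eps)$. We now work at this time.

\textbf{Second step: Vacancies dominate the dissipation further out.} By \eqref{eq:key}, \eqref{eq:force} and Young's inequality,
\[
\eps\,\partial_zu_0\ge2c_1u_0\rho-C|\zeta|^2\quad\text{on }[y,m]
\]
for some $c_1>0$. Hence $u_0$ increases by at most $C\beta_\eps/\eps=o(1)$ in the inward direction. It is at most $\nu_\eps/\delta$ somewhere in $[y+3\delta,y+4\delta]$, so $\rho\ge1/2$ on $[y,y+3\delta]$. For $z\in[y,y+\delta]$ and $z'\in[y+2\delta,y+3\delta]$ we obtain
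\[
u_0(z)\le e^{-c_1\delta/\eps}u_0(z')+\frac C\eps\int_z^{z'}e^{-c_1(\xi-z)/\eps}|\zeta|^2\,d\xi .
\]
Integrating in $z$ gives $\int_y^{y+\delta}u_0\le\delta e^{-c_1\delta/\eps}u_0(z')+C\beta_\eps$. Put $\vartheta=c_1\delta/3$. For small $\eps$, comparison with \eqref{eq:time} yields
\begin{equation}\label{eq:many}
u_0\ge\beta_\eps e^{3\vartheta/\eps}\quad\text{on }[y+2\delta,y+3\delta].
\end{equation}

\textbf{Third step: Limit $\eps\to0$.} By \eqref{eq:many} and the definition of $\beta_\eps$, the numbers $-\eps\log\beta_\eps$ lie in $[3\vartheta,s]$. Let $\sigma$ be the limit of a subsequence. Then $e^{(\sigma-\vartheta)/\eps}\DD\to0$, and Proposition \ref{prop:comp} produces a radial $(\sigma-\vartheta)$-equilibrium $u$. By \eqref{eq:many}, its pressure at $y'=y+2\delta$ is at most $\sigma-3\vartheta$. Lemma \ref{lem:radeq} gives $P_u(y')\le s$ and $u=\So_{y'}u$. The bound on $M_1-\bar M_1$ holds because $t_\eps\le\tau_\eps$.
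\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:front}]
Let $\tilde u$ be the limit of a subsequence of $u^\eps(t_\eps)$. It is jammed by Lemma \ref{lem:jam}. We note that, for fixed $y$, the states $u$ of Lemma \ref{lem:dich} satisfy
\begin{equation}\label{eq:eta}
u\to\So_y\bar u\quad\text{and}\quad P_u(y')\to\Pi_{\bar u}(y)\qquad\text{as }\eta\to0 .
\end{equation}

\textbf{First step: The core is frozen.} Let $0<y<y(s)$, and choose $s<s'<\Pi_{\bar u}(y)$. For small $\eta$, the conclusion of Lemma \ref{lem:dich} at the level $s'$ contradicts \eqref{eq:eta}. So $\tau_\eps>e^{s'/\eps}\ge t_\eps$ for small $\eps$. Letting $\eta\to0$ and $y\to y(s)$ shows that $\tilde u=\bar u$ on $[0,y(s)]$.

\textbf{Second step: The shell is sorted.} If $s=0$ we are done. Otherwise let $y(s)<y<m$, choose $\Pi_{\bar u}(y)<\sigma<s'<s$, and let $\eta$ be small. We claim that, along a subsequence, $u^\eps$ converges at some times below $e^{s'/\eps}$ to a state $u$ that tends to $\So_y\bar u$ as $\eta\to0$.

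If $\tau_\eps\le e^{s'/\eps}$ along a subsequence, this is Lemma \ref{lem:dich} and \eqref{eq:eta}. If not, Theorem \ref{thm:melt} gives as such a limit a radial $\sigma$-equilibrium $u$ with $|M_1-\bar M_1|\le\eta$ on $[0,y]$. By Lemma \ref{lem:sort} and continuity, $P_u(y)\le\Pi_u(y)<\sigma$ for small $\eta$. Hence $u=\So_yu$ by Lemma \ref{lem:radeq}, and the claim holds again.

Since $t_\eps\ge e^{s'/\eps}$ for small $\eps$, inequality \eqref{eq:energy} gives $E^0(\tilde u)\le E^0(u)$. Letting $\eta\to0$ and $y\to y(s)$ we find $E^0(\tilde u)\le E^0(\So_{y(s)}\bar u)$. By the first step and Lemma \ref{lem:sort}, $\tilde u=\So_{y(s)}\bar u$.
\end{proof}

\begin{rem}[Arbitrary radial data]
The data need not be jammed. By Theorem \ref{thm:melt}, Lemma \ref{lem:radeq} and a diagonal argument, there are times $t^0_\eps=e^{o(1/\eps)}$ at which a subsequence converges to some jammed $\bar u$. Theorem \ref{thm:front} applies from these times on, and the shift is irrelevant for $s>0$. In particular, all radial solutions are at $u^*$ for $s\ge P_*$.
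\end{rem}

\begin{rem}[Examples]
Let $V=0$. For $N=1$ we have $\kappa=4$, and \eqref{eq:PH} gives
\[
\Pi_{\bar u}(y)=P_*-\tfrac18\bar M(y)\cdot A\bar M(y),\qquad P_*=\tfrac18\big(a_1m_1^2+2m_1m_2+a_2m_2^2\big).
\]
The values $a_1=2$, $a_2=\frac12$, $\eps=2\cdot10^{-4}$ are used in a simulation in \cite{BBP}. With $m_1=m_2=\frac13$ they give $P_*/\eps>300$. In any dimension, if $a_1<1$ and $m_1=\theta m$, the ground state is fully mixed and
\[
P_*=\frac{1-a_1a_2}{2-a_1-a_2}\,\frac{R^2}{2N}.
\]
\end{rem}

\section{Relaxation without Symmetry}\label{sec:general}

We now allow arbitrary solutions and arbitrary $D>0$. Besides (K2) and (V2) we assume
\begin{itemize}
\item[\textbf{(V3)}] $N\ge2$, and $x\cdot\nabla V(x)>0$ for $x\in\overline\Omega\setminus\{0\}$.
\end{itemize}

\subsection{Structure of critical points}

We use the method of moving planes \cite{GNN} in integral form (cf. \cite{CLO}).

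\begin{prop}\label{prop:crit}
The state $u^*$ is the only critical point. In particular, it is the unique minimizer of $E^0$ on $\A$.
\end{prop}

\begin{proof}
Let $u$ be a critical point. Write $\psi_f=K*f$, $k=2-a_1-a_2$ and $w=p_1-p_2$. Up to additive constants,
\begin{equation}\label{eq:coop}
\begin{gathered}
p_1+V=\psi_\rho+(a_1-1)\psi_r=a_1\psi_\rho+(1-a_1)\psi_b,\qquad p_2+V=a_2\psi_\rho+(1-a_2)\psi_r,\\
w=(1-a_2)\psi_\rho-k\psi_r=-(1-a_1)\psi_\rho+k\psi_b .
\end{gathered}
\end{equation}
Fix a unit vector $e$. For $h\in[0,L]$ let $\Sigma_h=\{x\cdot e>h\}$, let $x^h$ be the reflection of $x$ in $\partial\Sigma_h$, and put $f^h(x)=f(x^h)-f(x)$. If $f^h\ge0$ in $\Sigma_h$, then $\psi_f^h\ge0$ in $\Sigma_h$. If also $f^h\not\equiv0$, then $\psi_f^h>0$ in $\Sigma_h$ and $e\cdot\nabla\psi_f<0$ on $\partial\Sigma_h$. Consider the property
\[
(*_h)\qquad\rho^h\ge0\text{ in }\Sigma_h,\quad\text{and also }r^h\ge0\text{ in }\Sigma_h\text{ if }k\le0 .
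\]
It holds for $h=L$ and is closed in $h$.

\textbf{First step: Consequences of $(*_h)$.} We claim that $\psi_r^h\ge0$ in $\Sigma_h$. This is clear for $k\le0$. For $k>0$ let $U=\Sigma_h\cap\{\psi_r^h<0\}$. There $w^h>0$ by \eqref{eq:coop}. For a.e.\ $x\in U$ with $r(x)>0$ we have $w(x)\ge0$, hence $w(x^h)>0$ and $b(x^h)=0$. This gives $r(x^h)=\rho(x^h)\ge\rho(x)\ge r(x)$. So $\psi_r^h$ is superharmonic in $U$. It vanishes on $\partial U$ and at infinity, so $U$ is empty. If $a_1<1$, the same argument gives $\psi_b^h\ge0$. In every case \eqref{eq:coop} now shows that $(p_i+V)^h\ge0$ in $\Sigma_h$ for $i=1,2$.

\textbf{Second step: Continuation.} Let $(*_h)$ hold with $h>0$. By the first step and (V3), $p_i^h>0$ in $\overline\Omega\cap\Sigma_h$ and $e\cdot\nabla p_i<0$ on $\overline\Omega\cap\partial\Sigma_h$. Since $p_i\in C^1(\overline\Omega)$, it follows that $p_i^{h'}>0$ in $\overline\Omega\cap\Sigma_{h'}$ for all $h'$ near $h$. For a.e.\ $x\in\Sigma_{h'}$ with $\rho(x)>0$, some $p_i(x)$ is nonnegative. Then $P(x^{h'})>0$ and $\rho(x^{h'})=1$. This proves $(*_{h'})$ if $k>0$.

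Let $k\le0$. We show that $\rho^h\not\equiv0$. Otherwise, let $x$ maximize $x\cdot e$ on the support of $\rho$. Then $x\in\Sigma_h$ and $\max_ip_i(x)\ge0$, so $\rho=1$ near $x^h$. By symmetry $\rho=1$ near $x$, which is absurd. Thus \eqref{eq:coop} gives $w^h>0$ in $\Sigma_h$ and $e\cdot\nabla w<0$ on $\partial\Sigma_h$. As before, $w^{h'}>0$ in $\overline\Omega\cap\Sigma_{h'}$ for $h'$ near $h$. For a.e.\ $x\in\Sigma_{h'}$ with $r(x)>0$ we then have $\rho(x^{h'})=1$ and $w(x^{h'})>0$, so $r(x^{h'})=1$. Again $(*_{h'})$ holds.

\textbf{Third step: Conclusion.} We obtain $(*_0)$ for every $e$. By the first step, $\rho$ and $\psi_r$ are radial, hence so is $u$. Lemma \ref{lem:radeq} with large $s$ gives $u=u^*$. Minimizers exist by compactness and are critical points.
\end{proof}

An $s$-equilibrium may have a frozen region, and different multipliers in different places. Near $u^*$, neither is possible once $s$ exceeds $P_*$.

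\begin{prop}\label{prop:iso}
If $s>P_*$, then $u^*$ is an isolated point of $\mathcal E_s\cup\{u^*\}$.
\end{prop}

\begin{proof}
Let $u^n\in\mathcal E_s$ converge to $u^*$. We show that $u^n$ is a critical point for large $n$, so that Proposition \ref{prop:crit} applies. It suffices to argue along subsequences. We may thus assume that $P^n,Q_i^n$ converge uniformly to functions $P,Q_i$ that satisfy (E1)--(E3) for $u^*$. The set $\{P=P_{u^*}\}$ is closed and contains $\Omega\setminus B_R$. It is open by \eqref{eq:hydro} and $P_{u^*}<s$. Hence $P=P_{u^*}$.

Consider $F_i=P+\phi_i[u^*]$. It increases strictly outside $B_R$. Inside, $\partial_yF_1=b^*G/\kappa$ and $\partial_yF_2=-r^*G/\kappa$. From the form of $u^*$ we see that every local minimum of $F_i$ in $\overline\Omega$ is a global one. The set $Z_i$ of minima is a closed ball or, for $i=2$ and $a_1>1$, a spherical shell. So $Z_i$ is connected.

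The closed set $\{Q_i=P\}$ is nonempty by (E2). Near each of its points $F_i=\mu_i+(Q_i-P)$ with constant $\mu_i$. It is therefore a relatively open subset of $Z_i$, and so it equals $Z_i$. Choose a connected neighbourhood $U_i$ of $Z_i$ with $\sup_{U_i}Q_i<s$. For large $n$, the function $\mu_i^n$ is a constant $\lambda_i^n$ on $U_i$, and $\lambda_i^n\to\min F_i$. The functions $P^n-(\lambda_i^n-\phi_i[u^n])$ and $Q_i^n-P^n$ coincide in $U_i$. Outside $U_i$ both are positive, by uniform convergence. Now (E1) and (E2) give \eqref{eq:EL} on all of $\overline\Omega$.
\end{proof}

\subsection{The relaxation time}

\begin{thm}[Arrhenius law]\label{thm:arr}
Assume \textup{(K2)}, \textup{(V2)} and \textup{(V3)}, and let $D>0$.
\begin{itemize}
\item[(i)] If $s>6\Lambda\operatorname{diam}\Omega$, then every family of weak solutions satisfies
\begin{equation}\label{eq:upper}
\lim_{\eps\to0}\ \sup_{t\ge e^{s/\eps}}\|u^\eps(t)-u^*\|=0 .
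\end{equation}
\item[(ii)] For every $s>P_*$ there is $\delta>0$ such that \eqref{eq:upper} holds for every family with $E^0(u^\eps(0))\le E^0(u^*)+\delta$.
\item[(iii)] Let $0<s<P_*$ and $\delta>0$. If $a_1<1$, there is a nonempty open set $\mathcal U\subset\A\cap\{E^0<E^0(u^*)+\delta\}$ such that every family with $u^\eps(0)\in\mathcal U$ satisfies
\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\ \inf_{t\le e^{s/\eps}}\|u^\eps(t)-u^*\|>0 .
\end{equation}
If $a_1\ge1$ and $D=1$, then \eqref{eq:lower} holds for suitable radial solutions with $E^0(u^\eps(0))<E^0(u^*)+\delta$.
\end{itemize}
\end{thm}

For (iii) we bound the mobility in a small spherical shell by the dissipation. It is essential that the constant does not depend on $\eps$.

\begin{lemma}\label{lem:shell}
Let $a_1<1$ and $0<s'<P_*$. There are $\ell>0$, with $B_{16\ell}$ inside the mixed core of $u^*$, and a neighbourhood $\mathcal N$ of $u^*$ such that for all $u\in\mathcal N$ and $\eps\le1$
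\[
\int_{\{2\ell<|x|<3\ell\}}u_0\rho\,dx\le C\beta,\qquad\beta:=\DD(u)+e^{-s'/\eps}.
\]
\end{lemma}

\begin{proof}
Let $f(|x|)$ be the smaller of the radial derivatives of $\phi_1[u^*]$ and $\phi_2[u^*]$. In the mixed core the two derivatives agree. In the outer shell, the sign of $G$ shows that the species present has the smaller one. Hence $P_*=\int_0^Rf$. Choose $\ell$ and $\eta<1/4$ so small that $B_{16\ell}$ lies in the core and
\[
(1-\eta)^3\int_{16\ell}^{R-\eta}f\ge s' .
\]
Let $f_0=\min_{[\ell,R]}f>0$. Choose $\mathcal N$ so that $|\nabla\phi_i[u]-\nabla\phi_i[u^*]|\le\eta f_0$ on $\mathcal N$, and so that $\int_{B_R}u_0$ is as small as required below. If a unit vector $e$ satisfies $e\cdot\nabla\phi_i\ge\omega\ge f_0/2$ for both $i$, then \eqref{eq:key} and Young's inequality give
\begin{equation}\label{eq:dir}
\eps\,e\cdot\nabla u_0\ge(1-\eta)\,\omega\,u_0\rho-C|\zeta|^2 .
\end{equation}
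For $\ell\le|x|\le R$ this applies to $e=x/|x|$ with $\omega=(1-\eta)f$. We use below that $u_0\in H^1$ is absolutely continuous on almost every segment considered.

\textbf{First step: Most rays.} Call a direction $e$ good if
\[
\int_\ell^R|\zeta|^2(te)\,dt\le C_1\DD(u)\qquad\text{and}\qquad\min_{R-\eta\le t\le R}u_0(te)\le\eta/2 .
\]
By Chebyshev's inequality, the other directions make up a fraction of at most $\frac12 16^{-N}$ if $C_1$ is large and $\mathcal N$ is small. We claim that
\begin{equation}\label{eq:ray}
u_0(te)\le C\beta/\eps\qquad\text{for good }e\text{ and }\ell\le t\le16\ell .
\end{equation}
This is trivial if $\DD(u)\ge c_0\eps$, for any fixed $c_0>0$. Otherwise, with $c_0$ small, \eqref{eq:dir} shows that $u_0(te)\le\eta$ on $[\ell,R-\eta]$. There $\eps\,\partial_tu_0(te)\ge(1-\eta)^3fu_0-C|\zeta|^2$, and integration from $R-\eta$ inwards gives \eqref{eq:ray}.

\textbf{Second step: All points.} Let $Z=\{\ell<|x|<4\ell\}$ and $x\in Z$. The ball $Y_x$ with centre $3x$ and radius $|x|$ lies in $B_{16\ell}\setminus B_\ell$, and good rays fill at least half of it. For $x'\in Y_x$, the segment $[x,x']$ stays in $B_{16\ell}\setminus B_\ell$ and makes an angle of at most $\pi/6$ with the radial direction. So \eqref{eq:dir} holds along it with $\omega=f_0/2$, and
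\[
u_0(x)\le u_0(x')+\frac C\eps\int_{[x,x']}|\zeta|^2 .
\]
Averaging over the points $x'\in Y_x$ on good rays yields
\[
u_0(x)\le\frac{C\beta}\eps+\frac C\eps\int_\Omega\frac{|\zeta(z)|^2}{|x-z|^{N-1}}\,dz,\qquad\text{hence}\qquad\eps\int_Zu_0\,dx\le C\beta .
\]

\textbf{Third step: Conclusion.} Multiply \eqref{eq:dir} for $e=x/|x|$ by a cut-off function that is supported in $Z$ and equals one on $\{2\ell<|x|<3\ell\}$. After integration by parts, the integral in the lemma is at most $C\eps\int_Zu_0+C\DD(u)\le C\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
Since $u^*$ is the unique minimizer on the compact set $\A$, the sublevel sets of $E^0$ shrink to $u^*$.

(i), (ii). Choose $\sigma<s$ above the respective threshold. By Theorem \ref{thm:melt}, any sequence of solutions has a subsequence that converges, at some times $t_\eps\le e^{s/\eps}$, to a state $u\in\mathcal E_\sigma$. In case (i), $u=u^*$ by \eqref{eq:S} and Proposition \ref{prop:crit}. In case (ii), \eqref{eq:energy} gives $E^0(u)\le E^0(u^*)+\delta$, so $u=u^*$ by Proposition \ref{prop:iso} if $\delta$ is small. By \eqref{eq:energy} again, $E^0(u^\eps(t))\to E^0(u^*)$ uniformly for $t\ge t_\eps$. This proves \eqref{eq:upper}.

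(iii). Let $a_1<1$, and apply Lemma \ref{lem:shell} with $s<s'<P_*$. Choose a smooth $\chi$ equal to one on $B_{2\ell}$ and to zero outside $B_{3\ell}$. If the initial energy is close to $E^0(u^*)$ and $\eps$ is small, the solution stays in $\mathcal N$ for all times by \eqref{eq:energy}. Then
\[
\Big|\frac d{dt}\int_\Omega\chi r\,dx\Big|\le C\int_{\{2\ell<|x|<3\ell\}}\sqrt{u_0\rho}\,|\zeta|\,dx\le C\big(\DD+e^{-s'/\eps}\big).
\]
Using \eqref{eq:energy} once more we obtain, uniformly for $t\le e^{s/\eps}$,
\begin{equation}\label{eq:trap}
\Big|\int_\Omega\chi\,\big(r^\eps(t)-r^\eps(0)\big)\,dx\Big|\le C\big(E^0(u^\eps(0))-E^0(u^*)\big)+o(1).
\end{equation}

Take a bounded $\xi$ supported in $B_{16\ell}$ with $\int\xi=0$ and $\int\chi\xi=1$. For small $\alpha>0$ the state $u^*+\alpha(\xi,-\xi)$ belongs to $\A$. Its energy is less than $E^0(u^*)+C_2\alpha^2$ for some $C_2$, because $\phi_1[u^*]-\phi_2[u^*]$ is constant in the mixed core. So the open set
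\[
\mathcal U=\Big\{u\in\A:\ E^0(u)<E^0(u^*)+C_2\alpha^2,\ \int_\Omega\chi(r-r^*)\,dx>\alpha/2\Big\}
\]
is nonempty. For data in $\mathcal U$, estimate \eqref{eq:trap} gives
\[
\int_\Omega\chi\,(r^\eps(t)-r^*)\,dx\ge\alpha/2-CC_2\alpha^2-o(1)\qquad\text{for }t\le e^{s/\eps}.
\]
For small $\alpha$ this proves \eqref{eq:lower}.

If $D=1$, choose a jammed $\bar u$ with $E^0(\bar u)<E^0(u^*)+\delta$ that differs from $u^*$ in every neighbourhood of the origin. Take radial solutions with $u^\eps(0)\to\bar u$. By Theorem \ref{thm:front}, every limit at times $t_\eps\le e^{s/\eps}$ agrees with $\bar u$ on $[0,y(s)]$. Since $y(s)>0$, \eqref{eq:lower} follows.
\end{proof}

\section{Outlook: Strong Self-Attraction and Moving Clusters}\label{sec:outlook}

The stability criterion suggested in \cite{BBP} turns out to depend on the time of observation. At time $t$ it is enforced where the pressure is below $\eps\log t$. In the radial case, Theorem \ref{thm:front} shows that it is not enforced anywhere else. States that look stationary in a simulation with small $\eps$ may therefore be far from a minimizer.

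Several questions are not settled here. Lemmas \ref{lem:jam} and \ref{lem:dich} use the closed equation \eqref{eq:vac}, so we have not proved the front law, or the lower bound in the engulfed regime, for $D\ne1$. For nonradial data far from the ground state, the exponent in Theorem \ref{thm:arr}(i) is not claimed to be sharp; we expect that it can be replaced by $P_*$. If both self-attractions are at least one, only the results of Section \ref{sec:meta} apply. Finally, we have not described the motion of a nonradial outer boundary. By analogy with \cite{BDS} it should take place on the time scale $1/\eps$, and it can expose frozen material to low pressure.

\end{document}
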